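# Onset of Order in Coupled Phase Transitions: Exact Growth Laws and Ordering by Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how the order parameter of a second-order phase transition (SOPT) sets in when it is coupled to a first-order phase transition (FOPT) and the system is compressed. We use Ginzburg-Landau theory with a general double well in any dimension $D\ge2$, and assume neither the shape of the domains nor which phase is ordered. For an ordered liquid in a disordered gas, the order first jumps, and its effective exponent then falls from $D$ to 1. Only the value 1 survives in the thermodynamic limit. Two other laws govern finite systems at the critical end points. If the liquid is critical, it is ordered by the curvature of its own surface, and the exponent falls from $D-1/2$ to $1-1/(2D)$. Just beyond this point, compression first creates order and then destroys it. If the gas is critical, the order drops on condensation by the factor $\sqrt{(D-1)/(D+1)}$ and then decays with exponent $-1/(2D)$.

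---

Monolayers of rodlike molecules, magnetic fluids and symmetric mixtures can both condense and order internally. Density favors the internal order, so the two transitions interfere. Their bulk phase diagrams are well understood, including the critical end points at which the line of SOPTs meets the FOPT [1,2]. A compression experiment, however, fixes the area and records the total order of an inhomogeneous state, which the phase diagram alone does not determine.

Zhong, Jiang, Xing, and Dong [3] studied this quantity for a piecewise parabolic free energy. From the ansatz that only the liquid is ordered, they found that the order grows with the amount of liquid. They argued heuristically that the exponent $1/2$ is replaced by an apparent one between 1 and $D/(D-1)$. For a single conserved field, a droplet is known to appear discontinuously in a finite system [4,5]. This has been proved for the planar Ising model [5] and for the Cahn-Hilliard functional [6]. It is also known that surface stress can order a solid particle of prescribed radius [7], and that a nearby SOPT affects nucleation barriers [8].

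Here we solve the onset problem for the coupled functional, with estimates that hold up to and beyond both end points. The condensation threshold has the form found in Refs. [5,6]. The new results are the control of the second field and the growth laws that follow from it. At the liquid end point, the ordering of a droplet of radius $R$ involves an energy of order $R^{D-2}$. This is invisible in the usual sharp-interface limit, which resolves only $R^{D-1}$.

Let $C(\mathbf x)$ be the molar area and $S(\mathbf x)$ the order parameter, in a periodic cell of volume $V=L^D$. At pressure $P$ the free-energy density is $T+G_P$, where
$$
\begin{aligned}
T&=\tfrac12K(\nabla C)^2+\tfrac12\kappa'(\nabla S)^2,\\
G_P&=w(C)+(P-P_0)C+\tfrac12r'S^2+\tfrac14uS^4,\\
r'&=a(P_0-P)+g(C-C_0),
\end{aligned}\tag{1}
$$
with $K,\kappa',u,g>0$ and $a\ge0$. The double well $w$ has a bounded continuous second derivative, except possibly at one concave kink. Outside an interval $[C_-,C_+]$ containing the kink we require $w''\ge f_0>0$, where $u'\equiv u-g^2/2f_0>0$.

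It is convenient to use $q=S^2/2$ and $U=(C,q)$. In these variables $G_P$ is uniformly convex in each of the regions $C<C_-$ and $C>C_+$. The area conjugate to the pressure is $m=\partial_PG_P=C-aq$. It reduces to $C$ if $r'$ has no explicit pressure dependence.

Consider first the uniform phases. We assume that at some pressure $P_t$, $G_P$ has exactly two absolute minima in $q\ge0$: a liquid with $C_l<C_-$ and a gas with $C_g>C_+$. For $P$ near $P_t$ they continue as local minima $U_i(P)$, $i=l,g$, which are Lipschitz in $P$. Their free energies $\Gamma_i(P)$ satisfy $d\Gamma_i/dP=m_i(P)$. With $h=\partial_qG_P=r'+uS^2$ and $z_+=\max(z,0)$, we have
$$
uS_i^2=(-r_i')_+,\qquad h_i=(r_i')_+,\qquad r_g'-r_l'=g(C_g-C_l)>0.\tag{2}
$$
Hence $S_l\ge S_g$, and $\Delta m\equiv m_g(P_t)-m_l(P_t)>0$. Near a pressure $P_i$ at which $r_i'$ vanishes, differentiating the equilibrium conditions gives, to leading order,
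$$
S_i^2=b_i(P-P_i)_+,\qquad b_i=\frac{a+g/w''(C_i)}{u-g^2/2w''(C_i)}.\tag{3}
$$
The two critical end points are $P_t=P_l$ and $P_t=P_g$.

The model of Ref. [3] is the case $K=f_0\kappa$, $w=\frac12f_0\min_i(C-C_i^0)^2$. It meets our assumptions for every $C_0$. Indeed, each parabola gives a convex branch of $G_P$, and the difference of the two minimum values increases with $P$ at a rate of at least $\Delta C=C_g^0-C_l^0$. Here $b_l=b_g\equiv b$. The end points are $C_0=C_l^0$ and $C_0=C_g^0+gb\Delta C/4$, which are the limits of the ansatz of Ref. [3].

Now let the system be compressed, so that the mean of $m$ is $m_g(P_t)-\delta$. An equilibrium state minimizes
$$
F=\int(T+W)\,d\mathbf x,\qquad W=G_{P_t}-\Gamma_g(P_t)\ge0,
$$
under this constraint. Its pressure $P$ is the Lagrange multiplier. Minimizers exist by coercivity and Rellich's theorem. Replacing $S$ by $|S|$ does not raise $F$, so we take $S\ge0$.

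Two bulk quantities enter the result. The first is the cost per unit volume of compressing the gas by $s$,
$$
\Psi(s)=\int_0^s\gamma^{-1}(s')\,ds',\qquad \gamma(p)=m_g(P_t)-m_g(P_t+p).
$$
The slope of $\gamma$ lies between two positive constants, so $\Psi(s)$ is of order $s^2$. The second is the surface tension $\sigma$. It is the distance between the two wells in the metric $2W(K\,dC^2+\kappa'dS^2)$ [9].

We let $L\to\infty$ and $\delta\to0^+$ at arbitrary relative rates. The constant $C_0$ may vary with $L$, provided it converges to a value at which the coexistence assumption holds; $\sigma$ refers to that limit. We write $\simeq$ for a ratio tending to 1, and $\lesssim$, $\asymp$ for bounds with constants independent of $L$ and $\delta$. The liquid region is $\Omega=\{C<C_-\}$. Its volume is $v=\phi V=\omega R^D$, where $\omega$ is the volume of the unit ball, and we set $\Sigma=D\omega R^{D-1}$.

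Our main result is that the following statements hold for every sequence of equilibrium states.

*(a) For large $L$, either the state is exactly the uniform gas, or $\phi\asymp\delta$ and $R\gtrsim1/\delta$. In both cases*
$$
\mathcal E(\phi)\equiv\sigma\Sigma+V\Psi(\delta-\phi\Delta m)\simeq\min_{0\le\phi'\le\delta/\Delta m}\mathcal E(\phi').\tag{4}
$$

*(b) In the nonuniform case, $\Omega$ agrees with a ball $B$ of radius $R$ up to a volume $o(v)$, and*
$$
P-P_t\simeq\ell/R,\qquad\ell=(D-1)\sigma/\Delta m.\tag{5}
$$

*(c) In that case, with the uniform phases evaluated at this pressure $P$, one has $S_g\le S(\mathbf x)\le S_l$ everywhere, and*
$$
\frac1V\int\big|S-S_g-(S_l-S_g)1_B\big|\,d\mathbf x
=o\!\left(\phi(S_l-S_g)+\frac{\phi+\theta}{\sqrt R}\right).\tag{6}
$$
*Here $\theta=0$ if $R|r_g'|$ stays away from zero, and $\theta=1$ otherwise.*

The mean order $\overline S$ therefore obeys the lever rule at the shifted pressure (5). The error is smaller than the order induced by the shift itself. We prove these statements first and then derive the growth laws.

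We begin with the conditions of minimality. Define $P$ by $\int\partial_CG_P=0$, using a one-sided derivative of $w$ at the kink. After a variation of size $\epsilon$, the constraint can be restored by adding a constant $O(\epsilon)$ to $C$. Since $w$ lies below its tangent parabolas of a fixed curvature, this costs at most $O(\epsilon^2)$. Thus every first variation of $\int(T+G_P)$ is nonnegative. In particular, for bounded $\xi$ with square-integrable gradient,
$$
\int\xi\,\partial_CG_P=-K\int\nabla C\cdot\nabla\xi,\qquad
\int\xi\,hS=-\kappa'\int\nabla S\cdot\nabla\xi,\tag{7}
$$
$$
\int h\,\xi^2\ge-\kappa'\int(\nabla\xi)^2.\tag{8}
$$
Equation (8) comes from the variation $S\to(S^2+\epsilon\xi^2)^{1/2}$, which raises $(\nabla S)^2$ by at most $\epsilon(\nabla\xi)^2$. This is the known convexity of the gradient term in $S^2$ [10].

Next we separate the bulk and interfacial energies. Let $i(\mathbf x)=l$ in $\Omega$ and $i(\mathbf x)=g$ elsewhere. For small $p$,
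$$
W_p\equiv G_{P_t+p}-\Gamma_{i(\mathbf x)}(P_t+p)\gtrsim\big|U-U_{i(\mathbf x)}(P_t+p)\big|^2.\tag{9}
$$
For $C$ outside $[C_-,C_+]$ this is uniform convexity. For $C$ inside, $W\gtrsim1+q^2$ and $W_p-W=O(|p|(1+q))$.

Comparison with the uniform gas gives $F\le V\Psi(\delta)\lesssim V\delta^2$. By Eq. (9) at $p=0$, the mean of $|U-U_{i(\mathbf x)}|$ is then $O(\delta)$, and the constraint gives $\phi\lesssim\delta$.

Choose $p_1$ by $\gamma(p_1)=\delta-\phi\Delta m$, and write $P_1=P_t+p_1$, $W_1=W_{p_1}$ and $E=\int(T+W_1)$. We have
$$
W_1-W=p_1m-\Gamma_{i(\mathbf x)}(P_1)+\Gamma_{i(\mathbf x)}(P_t).\tag{10}
$$
Integrate this using the constraint, the expansion $\Gamma_g(P_1)-\Gamma_l(P_1)=p_1\Delta m+O(p_1^2)$, and the identity $\Psi(\gamma(p))=p\gamma(p)-\int_0^p\gamma$. The result is
$$
F=E+V\Psi(\delta-\phi\Delta m)+O(p_1^2v),\tag{11}
$$
in which the last term is $O(\phi)$ times the second. Since $F\le V\Psi(\delta)$, it follows that $E\lesssim\delta v$. If $v=0$, then $E=0$ and the state is the uniform gas.

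Suppose from now on that $v>0$. We need two isoperimetric facts. A set $A\subset\mathbb R^D$ has at least the perimeter of a ball $B_A$ of equal volume. Moreover, for a suitable center [11],
$$
|A\triangle B_A|\lesssim|A|\,\big[\mathrm{Per}(A)/\mathrm{Per}(B_A)-1\big]^{1/2}.
$$
Both facts carry over to sets with $|A|=o(V)$ in the cell, with the perimeter changed by a factor $1+o(1)$. To see this, cut the cell along $D$ coordinate hyperplanes, each meeting $A$ in measure at most $|A|/L$. The added perimeter is $o(|A|^{1-1/D})$.

For $t$ in a fixed short interval above $C_-$, the set $\{C<t\}$ contains $\Omega$. By Eq. (9), its volume is $v+O(E)=o(V)$, and $W_1\gtrsim1$ on its boundary. The inequality $T+W_1\ge(2KW_1)^{1/2}|\nabla C|$ and the coarea formula give $E\gtrsim v^{1-1/D}$. Together with $E\lesssim\delta v$, this proves $R\gtrsim1/\delta$.

The sharp constant follows by the method of Ref. [9]. Let $W_*$ be the limit of $W$, and let $\Phi(U)$ be the distance from the gas well in the metric defining $\sigma$. Then $|\nabla\Phi|\le2(TW_*)^{1/2}$. Fix a small $\tau>0$. The values of $U$ with $\tau<\Phi<\sigma-\tau$ form a bounded set away from both wells, on which $W_1/W_*\to1$ uniformly. For $t$ in the same range, Eq. (9) shows that $A_t=\{\Phi>t\}$ differs from $\Omega$ by a volume $O(E)=o(v)$. For any open set $N$, the coarea formula gives
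$$
\int_N(T+W_1)\ge\int_N2\sqrt{TW_1}\ge[1-o(1)]\int_\tau^{\sigma-\tau}\mathrm{Per}(A_t;N)\,dt.\tag{12}
$$
Take $N$ to be the whole cell and then let $\tau\to0$. We find $E\ge[1-o(1)]\sigma\Sigma$, and hence $F\ge[1-o(1)]\mathcal E(\phi)$.

For the reverse bound, let $\phi_*$ minimize $\mathcal E$. If $\phi_*=0$, use the uniform gas as a trial state. Otherwise $\mathcal E(\phi_*)\le\mathcal E(0)$ forces its radius to be $\gtrsim1/\delta$. Fill a ball with $U_l(P_t)$ and the exterior with $U_g(P_t+p_*)$, where $\gamma(p_*)=\delta-\phi_*\Delta m$. In the exterior, $W=\Psi(\gamma(p_*))$.

Join the two regions across a shell of bounded thickness, along a nearly shortest path between the wells. With a suitable parametrization this costs at most $\sigma+\tau$ per unit surface [9]. Linear interpolation of $C$ and $S$ over a unit length matches the ends at a further cost $o(1)$ per unit surface. If the ball has radius $R'$ and volume fraction $\phi'$, the compression is $\gamma(p_*)(1-\phi')+\phi'\Delta m+O(\phi'/R')$. By continuity it equals $\delta$ for some $\phi'\simeq\phi_*$. Thus $F\le[1+o(1)]\min\mathcal E$, which proves Eq. (4).

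Note that $\min\mathcal E\le\mathcal E(\delta/\Delta m)\lesssim(V\delta)^{1-1/D}$. If $\phi/\delta$ tended to zero along a subsequence, Eq. (4) would give $V\delta^2\lesssim(V\delta)^{1-1/D}$. Then $V\delta\lesssim\delta^{-D}\lesssim v$, a contradiction. Hence $\phi\asymp\delta$, and (a) is proved. It follows that $\mathcal E(\phi)\lesssim\Sigma$, and the matching bounds on $F$ yield
$$
E\simeq\sigma\Sigma,\qquad p_1^2\lesssim\phi/R.\tag{13}
$$

We now turn to the shape and the pressure. By Eqs. (12) and (13), some $A_t$ has a perimeter within a factor $1+O(\tau)+o(1)$ of the minimum. Letting $\tau\to0$ in the stability inequality gives $|\Omega\triangle B|=o(v)$. We center $B$ at the origin.

After rescaling by $R$, every $A_t$ converges in measure to the unit ball. Apply Eq. (12) to the shell $N=\{\,||\mathbf x|-R|<\epsilon R\,\}$. By lower semicontinuity of the perimeter and Fatou's lemma, $\int_N2\sqrt{TW_1}$ already accounts for $[1-o(1)]\sigma\Sigma$. Therefore $\int(\sqrt T-\sqrt{W_1})^2=o(\Sigma)$, and for each fixed $\epsilon>0$,
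$$
\int_{N^c}(T+W_1)=o(\Sigma),\qquad\int_NT\simeq\int_NW_1\simeq\tfrac12\sigma\Sigma.\tag{14}
$$

To find the pressure we adapt the argument of Luckhaus and Modica [12]. Let $\mathbf X$ be a smooth vector field with bounded gradient, equal to $\mathbf x$ for $|\mathbf x|<2R$ and to zero for $|\mathbf x|>3R$. Stationarity under $\mathbf x\to\mathbf x+\epsilon\mathbf X$ reads
$$
\int\Big\{[T+W+(P-P_t)m]\,\nabla\!\cdot\!\mathbf X-\sum_{j,k}\partial_jX_k\,(K\partial_jC\,\partial_kC+\kappa'\partial_jS\,\partial_kS)\Big\}=0.\tag{15}
$$
By Eq. (9) and the Schwarz inequality, the integral of $|U-U_{i(\mathbf x)}(P_1)|$ over $|\mathbf x|<3R$ is $O(R^{D-1/2})$. Since $\int\nabla\!\cdot\!\mathbf X=0$, this gives $\int m\,\nabla\!\cdot\!\mathbf X\simeq-Dv\Delta m$.

By Eqs. (10) and (13), replacing $W$ by $W_1$ in Eq. (15) causes an error $O(|p_1|R^{D-1/2}+p_1^2R^D)=o(\Sigma)$. The terms without $m$ equal $D(T+W_1)-2T$ in the shell, so by Eq. (14) their total is $\simeq(D-1)\sigma\Sigma$. As $Dv=R\Sigma$, Eq. (5) follows. This proves (b) and shows that $P\to P_t$.

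It remains to determine $S$. From here on, all uniform phases are taken at the pressure $P$. Put $y_1=(C_l-C)_+$ and $y_2=(q-q_l)_+$. The variation $C\to C+\epsilon y_1$, $q\to q-\epsilon y_2$ increases neither $|\nabla C|$ nor $|\nabla S|$, so $\int(y_1\partial_CG_P-y_2h)\ge0$. Where $y_1>0$ we have $\partial_CG_P\le-f_0y_1+gy_2$. Where $y_2>0$ we have $h\ge-gy_1+2uy_2$. Consequently
$$
\int\big(f_0y_1^2-2gy_1y_2+2uy_2^2\big)\le0.
$$
The form is positive definite because $u'>0$, so $y_1=y_2=0$. The same argument applies, with reversed signs, to $(C-C_g)_+$ and $(q_g-q)_+$; here one uses that $h_g=0$ whenever $q_g>0$. Hence
$$
C_l\le C(\mathbf x)\le C_g,\qquad S_g\le S(\mathbf x)\le S_l.\tag{16}
$$
In particular $h$ is bounded. The strong maximum principle then makes $S$ either positive everywhere or identically zero. Every minimizer thus has a fixed sign, and nothing was lost by taking $S\ge0$.

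To obtain Eq. (6) we use test functions that vanish on any inclusion of the wrong phase. Let $\eta_l$ be a cutoff equal to 1 for $|\mathbf x|<(1-2\epsilon)R$ and to 0 for $|\mathbf x|>(1-\epsilon)R$. Let $\eta_g$ equal 1 for $|\mathbf x|>(1+2\epsilon)R$ and 0 for $|\mathbf x|<(1+\epsilon)R$. Both have gradients $O(1/\epsilon R)$. Let $\psi_l(C)$ and $\psi_g(C)$ be fixed smooth cutoffs, equal to 1 near the respective wells and supported in $C<C_-$ and $C>C_+$. Set $\xi_i=\eta_i\psi_i(C)$. By Eq. (14),
$$
\int_{\eta_i>0}\big[T+(\nabla\xi_i)^2\big]=o(\Sigma)+O(R^{D-2})=o(\Sigma).\tag{17}
$$

Consider the liquid. If $S_l=0$, then $S\equiv0$ and there is nothing to prove, so assume $S_l>0$ and hence $h_l=0$. Where $\xi_l\ne0$, Eq. (16) and $w''\ge f_0$ give
$$
\partial_CG_P\ge f_0(C-C_l)+g(q-q_l),\qquad h=g(C-C_l)+2u(q-q_l).
$$
Eliminating $C$, we get $u'(S_l^2-S^2)\le(g/f_0)\partial_CG_P-h$. Multiply by $\xi_l^2$ and use Eqs. (7), (8) and (17):
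$$
u'\!\int\xi_l^2(S_l^2-S^2)\le\kappa'\!\int(\nabla\xi_l)^2-\frac{gK}{f_0}\int\nabla C\cdot\nabla\xi_l^2=o(\Sigma).\tag{18}
$$
Since $(S_l-S)^2\le S_l^2-S^2$, the Schwarz inequality yields $\int\xi_l^2(S_l-S)=o(v/\sqrt R)$.

In the gas, the same elimination gives $h_g+u'(S^2-S_g^2)\le h-(g/f_0)\partial_CG_P$ where $\xi_g\ne0$. Multiply by $S\xi_g^2$, and use Eqs. (7) with the test functions $S\xi_g^2$ and $\xi_g^2$. The right side integrates to $o(\Sigma)$ by Eq. (17). With $z=S-S_g\ge0$ we have $S(S^2-S_g^2)\ge z^3+2S_g^2z$, so Eq. (2) gives
$$
\int\xi_g^2\big(|r_g'|\,z+z^3\big)=o(\Sigma).\tag{19}
$$

By Eq. (2), either $r_g'\gtrsim1$ or $S_l-S_g\gtrsim1$. In the first case $\int\xi_g^2z=o(v/R)$. In the second case, if $R|r_g'|\gtrsim1$, the same integral is $o(v)$. Without that condition, Hölder's inequality bounds it by $o(V^{2/3}\Sigma^{1/3})=o(v+V/\sqrt R)$. Each of these errors is allowed in Eq. (6).

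Finally, by Eq. (9) and statement (b), the set on which neither $\xi_l$ nor $\xi_g$ equals 1 has volume $O(\epsilon v)+o(v)$. There the integrand of Eq. (6) is at most $S_l-S_g$. Letting $\epsilon\to0$ completes the proof.

We can now derive the growth laws. In each case below $\gamma(p)\simeq\chi p$ for $p\downarrow0$, where $\chi$ is the compressibility of the gas on the high-pressure side of $P_t$. Define
$$
R_c=\left(\frac{2\chi\sigma V}{\omega\Delta m^2}\right)^{1/(D+1)},\qquad
\delta_c=\frac{(D+1)\chi\sigma}{\Delta m\,R_c}\propto L^{-D/(D+1)},\tag{20}
$$
and put $y=R/R_c$. Values $\phi>\delta/\Delta m$ only raise $\mathcal E$. For smaller $\phi$, we may set $\Psi(s)=s^2/2\chi$, and then
$$
\mathcal E(\phi)-\mathcal E(0)=\sigma\omega R_c^{D-1}\,y^D\big[D/y+y^D-(D+1)\delta/\delta_c\big].
$$
This is the minimization problem of Ref. [5]. The sum $D/y+y^D$ has its minimum $D+1$ at $y=1$. By (a), the state is therefore exactly uniform if $\delta/\delta_c$ stays below 1 by a fixed margin. If it stays above 1 by a fixed margin, there is a droplet, whose radius is asymptotically the root $y>1$ of
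$$
(D+1)\,\delta/\delta_c=2y^D+(D-1)/y.\tag{21}
$$
Whenever $\overline S\propto R^k$, the logarithmic slope of the limiting curve of $\overline S$ against $\delta$ is thus
$$
\beta_{\rm eff}=k\,\frac{2y^{D+1}+D-1}{2Dy^{D+1}-D+1}.\tag{22}
$$
It moves monotonically from $k$ at the threshold to $k/D$ for $\delta\gg\delta_c$. Equation (6) fixes $k$, and three values occur.

Suppose first that $r_l'<0<r_g'$ at $P_t$. Then $\overline S$ vanishes below $\delta_c$, and $\overline S\simeq S_l(P_t)\phi$ above it. Here $k=D$, so the effective exponent takes exactly the values
$$
1<\beta_{\rm eff}\le D,\tag{23}
$$
with the upper value approached at the threshold. Taking $L\to\infty$ before $\delta\to0$ gives $\overline S\simeq S_l(P_t)\delta/\Delta m$, so the true exponent is 1. The range (23) agrees with the estimate of Ref. [3] for $D=2$, but for $D=3$ it extends to 3 instead of $3/2$. Its origin is also different. It comes from the supersaturated gas releasing material to the droplet. The interface-dominated droplets invoked in Ref. [3] are never equilibrium states, since $R\gtrsim L^{D/(D+1)}$.

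Suppose next that $P_t=P_l$. Neither coexisting bulk phase is ordered, and the lever rule at $P_t$ would give $\overline S=0$. However, Eqs. (3), (5) and (6) give, above the threshold,
$$
\overline S\simeq\phi\sqrt{b_l\ell/R}.\tag{24}
$$
The droplet is ordered solely by its curvature. Now $k=D-1/2$, so $\beta_{\rm eff}$ falls from $D-1/2$ to $1-1/(2D)$. For $\delta_c\ll\delta\ll1$,
$$
\overline S\simeq\omega^{1/(2D)}\sqrt{\frac{b_l\ell}{L}}\left(\frac{\delta}{\Delta m}\right)^{1-1/(2D)}.\tag{25}
$$
The exponent is $3/4$ for a monolayer and $5/6$ in three dimensions. In the model of Ref. [3], $r'\ge0$ between the wells at this end point, so the shortest path has $S=0$. The amplitude is then explicit, with $\Delta m=\Delta C$ and $\ell=(D-1)f_0\sqrt\kappa\,\Delta C/4$.

Order persists even beyond this end point, where the ansatz of Ref. [3] fails. Let $P_l-P_t=\ell/R_*>0$, with $R_c<R_*\ll L$. Above the threshold,
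$$
\overline S=\phi\sqrt{b_l\ell\,(1/R-1/R_*)_+}+o(\phi/\sqrt R).\tag{26}
$$
The order appears with the droplet. The limiting curve (26) peaks at $R=[1-1/(2D)]R_*$, provided this exceeds $R_c$. Once $R/R_*$ exceeds 1 by a fixed margin, Eq. (16) shows that $S$ vanishes identically. A steady compression thus takes the system from disorder to order and back, although the coupling favors order at higher density.

Suppose finally that $P_t=P_g$. Below the threshold the supersaturated gas is ordered, with $\overline S\simeq(b_g\delta/\chi)^{1/2}$. Above it, $|r_g'|\asymp1/R$ by Eq. (5), so $\theta=0$ and
$$
\overline S\simeq\sqrt{b_g\ell/R}+S_l(P_t)\,\phi.\tag{27}
$$
The first term dominates near $\delta_c$, and Eq. (20) gives $\ell/R_c=(D-1)\delta_c/[(D+1)\chi]$. Condensation of the more ordered phase therefore lowers the total order, by the universal factor
$$
\frac{\overline S(\delta_c^+)}{\overline S(\delta_c^-)}\simeq\sqrt{\frac{D-1}{D+1}}.\tag{28}
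$$
Further compression lowers it still more, with $k=-1/2$, so that $\beta_{\rm eff}$ runs from $-1/2$ to $-1/(2D)$. The two terms of Eq. (27) become comparable at $\delta\asymp L^{-D/(2D+1)}$. There $\overline S$ has a minimum of order $L^{-D/(2D+1)}$, after which it grows linearly.

In summary, we have derived the separation into a more ordered and a less ordered phase from the free energy itself, and obtained the total order at the onset of coexistence. One formula, Eq. (22), gives the effective exponent, with $k=D$ for ordinary coexistence, $k=D-1/2$ for a critical liquid and $k=-1/2$ for a critical gas. These numbers are independent of the form of the double well and of the coefficients of the theory.

The results concern global minimizers of the Ginzburg-Landau functional in a periodic cell. The exponents (22) other than 1 are finite-size laws, whose range of validity widens with $L$. Walls, pinned nuclei and thermal fluctuations are not included. At the end points we expect fluctuations to replace the square roots in Eqs. (24)–(28) by the true critical exponent of the SOPT, but we have not proved this.

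Only the structure of Eq. (1) was used, and $-m$ may equally be a particle density, with $P$ the chemical potential. The same laws thus apply to mean-field descriptions of symmetric binary mixtures and magnetic fluids [1] that satisfy our assumptions. Simulations at fixed particle number near their critical end points would be a natural test.
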